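\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\eps}{\varepsilon}

\title{Thom maps are conically smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nocera and Volpe showed that Whitney stratified spaces carry conically smooth structures in the sense of Ayala, Francis and Tanaka. We extend their theorem from spaces to maps. Every finite sequence of composable Thom maps is conically smooth for suitable atlases, and each of its maps is locally the product of a linear projection and a homogeneous map of cones. Proper Thom maps thereby become weakly constructible bundles, which proves part of a conjecture of Ayala, Francis and Rozenblyum. Without Thom's condition the normal form can fail, but we show that countably many stratified maps can still be made conically smooth at once by a choice of atlas on their common source.
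\end{abstract}

\tableofcontents

\section{Introduction}

Thom and Mather developed stratification theory largely in order to study maps. The maps that behave best are the \emph{Thom maps}, those satisfying Thom's condition $a_f$. After a suitable stratification they include generic proper smooth maps \cite{GWPL} and proper complex analytic maps to a smooth curve \cite{Hir}. Proper subanalytic maps need not be Thom maps, but they can always be stratified \cite[Part I, 1.7]{GM}.

Ayala, Francis and Tanaka \cite{AFT} introduced a category of \emph{conically smooth} stratified spaces, built from charts $\R^i\times C(Z)$. Confirming a conjecture of theirs, Nocera and Volpe \cite{NV} proved that every finite-dimensional abstract stratified set, and so every Whitney stratified space, has a conically smooth atlas. This supplies objects of the category, but leaves open which classical maps are morphisms. Ayala, Francis and Rozenblyum conjectured in the introduction of \cite{AFR} that Thom maps are \emph{constructible bundles}, a special class of conically smooth maps. Our main result is the following.

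\begin{thm}\label{introA}
Let $M_n\to\dots\to M_0$ be Thom maps between Whitney stratified spaces. The spaces $M_l$ admit conically smooth atlases for which all these maps are conically smooth. Moreover, near any point of its source, each map is given in suitable charts by
\[
\R^k\times\R^j\times C(Z)\to\R^j\times C(Z'),\qquad (a,b,c)\mapsto(b,G(c)),
\]
where $G(tc)=tG(c)$ for all $t>0$. Each of the maps that is proper is a conically smooth fibre bundle over every stratum of its target.
\end{thm}

The last assertion says that proper Thom maps are weakly constructible bundles. The conjecture of \cite{AFR} asks in addition for an inductive condition on links. We verify that condition when no two comparable strata are sent into the same stratum, for instance for finite maps. We do not prove it in general.

We prove Theorem \ref{introA} in an abstract form, with no ambient manifolds and no bound on dimension, and in that form its hypothesis is also necessary (Remark \ref{converse}). If one gives up the normal form, Thom's condition can be dropped. Here a \emph{stratified map} is a continuous map sending each stratum smoothly into a stratum.

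\begin{thm}\label{introB}
Let $M$ be an abstract stratified set of any dimension, and let $f_k:M\to N_k$ be countably many stratified maps to conically smooth spaces. Then $M$ admits a conically smooth atlas for which every $f_k$ is conically smooth. The atlas can be chosen in an isotopy class that depends only on the control data of $M$.
\end{thm}

In particular, every finite diagram of Whitney stratified spaces and stratified maps without oriented cycles lifts to the conically smooth category. Theorem \ref{introB} uses the fact that the definition in \cite{AFT} allows the derivative to vanish in the conical directions. In Theorem \ref{introA}, by contrast, the map coincides with its derivative in the given charts. The theorem of \cite{NV} is the case $n=0$ of the abstract form of Theorem \ref{introA}, and also the case of the empty family in Theorem \ref{introB}. We do not use it in the proofs.

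The strategy is to attach to each stratum $X$ an Euler vector field $E_X$, in such a way that these fields commute and the maps intertwine them. Such a \emph{scaling structure} determines an atlas whose transition maps are homogeneous. Given $f:M\to N$ and a scaling structure on $N$, we build one on $M$, starting from the top strata. The difficulty is that the distance function $\rho_X$ is transverse to the fibres of $f$ only close to $f^{-1}(X')$, where $X'$ is the stratum containing $f(X)$. We therefore replace it by a smoothed maximum of two functions: a flattened copy of $\rho_X$, and the distance of the image point from $X'$. The Euler field of $X'$ then has a lift for which the new function is homogeneous.

Apart from \cite{NV}, the closest results we know are the following. Albin, Banagl and Piazza \cite{ABP} identify Thom--Mather spaces with spaces carrying a variant of a conically smooth atlas, and observe that their smooth maps differ from those of \cite{AFT}. Kottke and Rochon \cite{KR} point out the difficulty of extending such comparisons from objects to morphisms. Verona \cite{Ver} studied the structure of abstract Thom maps, and Shiota \cite{Shi} proved that proper Thom maps are triangulable. This gives homogeneous local models up to homeomorphism, but not conically smooth ones. Commuting radial structures on a single space go back to Goresky's families of lines \cite{Gor}. Zimhony \cite{Zim} constructs commuting Euler-like fields under a hypothesis stronger than Whitney's. Our modified distance function is modelled on Milnor's comparison of tubes and spheres \cite{Mil}.

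\section{Background on stratified spaces}

This section fixes the classical and the conically smooth terminology.

\subsection{Whitney stratifications and Thom maps (Thom, Mather)}

A \textbf{stratified space} is a locally compact, second countable Hausdorff space $M$ with a locally finite partition into locally closed smooth manifolds, the strata. We require $\dim X<\dim Y$ whenever $X\ne Y$ and $X$ meets $\overline Y$, and we write $X<Y$ for the order generated by this relation. The \textbf{frontier condition} asks that $X\subset\overline Y$ in this case. It implies that each stratum lies below only finitely many others.

The \textbf{depth} at $x\in X$ is the maximum of $\dim Y-\dim X$ over the strata with $x\in\overline Y$. It is finite, and it is strictly smaller at all points near $x$ that are not in $X$. A \textbf{vector field} on $M$ is a family of smooth vector fields on the strata. For a stratified map $f$, we write $X'$ for the stratum containing $f(X)$. An identity holds \emph{near} a subset if it holds on some neighbourhood of it.

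\begin{defin}
A \textbf{system of projections} on $M$ consists of open neighbourhoods $T_X$ of the strata and continuous retractions $\pi_X:T_X\to X$, smooth on strata, such that $\pi_X\pi_Y=\pi_X$ near $Y\cap T_X$ for all $X,Y$.

A map $g$ from an open set $U\subset M$ to a manifold is \textbf{controlled} if it is smooth on strata and $g\pi_Y=g$ near $Y\cap U$ for all $Y$. Such a map is continuous, and each $\pi_X$ is controlled.

A \textbf{distance function} for $X$ is a continuous function $T_X\to[0,\infty)$, smooth on strata, whose zero set is $X$.
\end{defin}

Only germs along the strata will matter, so we shrink the $T_X$ freely. For a stratified map $f$ and a point $m$ of a stratum $Y$, put $\V_m=\ker d(f|_Y)_m$.

\begin{defin}\label{thomdata}
Let $N$ have a system of projections, and let $f:M\to N$ be a stratified map such that each $f:X\to X'$ is a submersion. \textbf{Thom data} for $f$ consist of a system of projections $\pi_X$ on $M$ and distance functions $\rho_X$ such that:
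\begin{itemize}
\item[(T1)] $f\pi_X=\pi_{X'}f$ on $T_X$;
\item[(T2)] $d\pi_X(\V_m)=\V_{\pi_X(m)}$ for all $m\in T_X$;
\item[(T3)] if $Y>X$ and $Y'=X'$, then $\rho_X\pi_Y=\rho_X$ near $Y\cap T_X$, and $(\pi_X,\rho_X):Y\cap T_X\to X\times\R$ is a submersion.
\end{itemize}
When $N$ is a point we speak of \textbf{control data}. An \textbf{abstract stratified set} is a stratified space that satisfies the frontier condition and is equipped with control data.
\end{defin}

The abstract stratified sets of \cite[\S8]{Mat} and of \cite{NV} are of this kind.

By a \textbf{Whitney stratified space} we mean a locally closed subset of a smooth manifold with a Whitney stratification satisfying the frontier condition. A \textbf{Thom map} between two of them is the restriction of a smooth map of the ambient manifolds that sends strata submersively into strata and satisfies \textbf{condition $a_f$}: if points $y_n$ of a stratum converge to $x$, and the spaces $\V_{y_n}$ converge, then their limit contains $\V_x$. The map from a Whitney stratified space to a point is a Thom map.

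A \textbf{tube system} assigns to each stratum $X$ a tubular neighbourhood in the ambient manifold, with projection $\pi_X$ and squared fibre norm $\rho_X$. It is \textbf{weakly controlled} if the relations $\pi_X\pi_Y=\pi_X$ hold.

\begin{thm}[{\cite[Theorem II.2.6]{GWPL}; compare \cite[\S11]{Mat}}]\label{tubes}
Let $f:M\to N$ be a Thom map. Given a weakly controlled tube system for $N$, there is a weakly controlled tube system for $M$ such that $f\pi_X=\pi_{X'}f$ for all $X$, and $\rho_X\pi_Y=\rho_X$ whenever $X<Y$ and $X'=Y'$.
\end{thm}

\begin{prop}\label{havedata}
In a sequence of Thom maps $M_n\to\dots\to M_0\to\mathrm{pt}$, each map can be given Thom data over the projections chosen on its target.
\end{prop}

\begin{proof}
Apply Theorem \ref{tubes} successively, starting from the right, and restrict the tubes to the spaces $M_l$. Whitney's condition (b) makes $(\pi_X,\rho_X)$ a submersion on each $Y>X$ near $X$ \cite[Lemma 7.3]{Mat}. It remains to check (T2), where the inclusion $\subset$ follows from (T1).

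Suppose equality fails at points $y_n\to x\in X$. We may assume that they lie in one stratum and that the $\V_{y_n}$ converge. The limit contains $\V_x$, on which $d\pi_X$ is the identity. Hence $\dim d\pi_X(\V_{y_n})\ge\dim\V_x=\dim\V_{\pi_X(y_n)}$ for large $n$, a contradiction.
\end{proof}

\subsection{Conically smooth spaces and maps (Ayala--Francis--Tanaka)}\label{AFTsec}

For compact $Z$, let $C(Z)$ be the cone on $Z$, with vertex $*$ and complement $(0,\infty)\times Z$. Put $t[s,z]=[ts,z]$ and $|[s,z]|=s$. The \textbf{cone locus} of $\R^i\times C(Z)$ is $\R^i\times\{*\}$.

\begin{defin}[{\cite[Definition 3.1.4]{AFT}}]
Let $H=(H^\parallel,H^\perp):\R^i\times C(Z)\to\R^j\times C(W)$ restrict to a map $H_0:\R^i\to\R^j$ of cone loci. It is \textbf{$C^1$ along $\R^i$} if
\begin{equation}\label{quotient}
(t,v,p,c)\mapsto\Big(\frac{H^\parallel(p+tv,tc)-H_0(p)}{t},\ H_0(p),\ t^{-1}H^\perp(p+tv,tc)\Big),\qquad t>0,
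\end{equation}
extends continuously to $t=0$. The value at $t=0$ is the derivative $DH:\R^{2i}\times C(Z)\to\R^{2j}\times C(W)$. The map $H$ is \textbf{conically smooth along $\R^i$} if this operation can be repeated indefinitely.
\end{defin}

\begin{lem}\label{along}
Let $H$ be continuous and $H_0$ smooth. Assume one of the following.
\begin{itemize}
\item[(a)] Near the cone locus $H(p,c)=(H_0(p),G(p,c))$, where $G$ is continuous and $G(p,tc)=tG(p,c)$.
\item[(b)] $|H^\parallel(p,c)-H_0(p)|+|H^\perp(p,c)|=o(|c|)$ as $c\to*$, locally uniformly in $p$. In this case put $G=*$.
\end{itemize}
Then $H$ is conically smooth along $\R^i$, and $DH(v,p,c)=(dH_0(p)v,H_0(p),G(p,c))$.
\end{lem}

\begin{proof}
In both cases \eqref{quotient} converges locally uniformly to the stated map. That map satisfies (a), so the argument can be repeated.
\end{proof}

Atlases are defined in \cite[\S3.2]{AFT} by induction on depth. A \textbf{basic} is a space $\R^i\times C(Z)$ with $Z$ compact and conically smooth. The complement of its cone locus carries the product atlas. A stratified open embedding between basics is a \textbf{map of basics} in either of two cases:
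\begin{enumerate}
\item it misses the cone locus of the target, and belongs to the maximal atlas of the complement;
\item it preserves cone loci, is conically smooth along the cone locus with injective derivative, and pulls back the maximal atlas of the complement of the cone locus to the corresponding maximal atlas of the source.
\end{enumerate}
A \textbf{conically smooth atlas} is a covering by open embeddings of basics with the following property: any point common to two of them lies in the image of a basic that maps compatibly to both by maps of basics. This condition is local, so it also makes sense for spaces of unbounded dimension.

A stratified map $f$ is \textbf{conically smooth} if, for every $x$, it is conically smooth along the cone locus in charts centred at $x$ and $f(x)$. This is the inductive definition of \cite[\S3.3]{AFT} written pointwise. By the chain rule and the inverse function theorem of \cite[\S3]{AFT}, one pair of charts at each point suffices.

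Following \cite{AFR}, a conically smooth map $f:M\to N$ is a \textbf{weakly constructible bundle} if $f^{-1}(X')\to X'$ is a conically smooth fibre bundle for each stratum $X'$ of $N$. It is a \textbf{constructible bundle} if in addition, inductively, each map
\begin{equation}\label{linkmap}
\Link_{f^{-1}(X')}(M)\to f^{-1}(X')\times_{X'}\Link_{X'}(N)
\end{equation}
is a constructible bundle. We will only need the link of a single stratum. It is glued from the pieces $\R^i\times Z$ of the charts, and maps between links are induced by derivatives.

\section{Thom maps are conically smooth}

We first set up scaling structures and their vector fields. We then show that Thom data give rise to scaling structures, and that scaling structures give rise to atlases. The last subsection treats arbitrary stratified maps and uniqueness.

\subsection{Scaling structures}

\begin{defin}
Suppose $M$ has a system of projections and a vector field $E_X$ on each $T_X$. A vector field $v$ on an open set $U$ is \textbf{admissible} if, for every stratum $Y$,
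\[
d\pi_Y(v)=v\circ\pi_Y\quad\text{and}\quad[v,E_Y]=0\quad\text{near }Y\cap U.
\]
The family $(\pi_X,E_X)$ is a \textbf{scaling structure} if, for every $X$:
\begin{itemize}
\item[(S1)] $\pi_X$ is a submersion on each stratum of $T_X$, $E_X$ vanishes on $X$, and $d\pi_X(E_X)=0$;
\item[(S2)] $E_X$ is admissible;
\item[(S3)] there is a distance function $r_X$, controlled on $T_X\setminus X$, with $E_Xr_X=r_X$. We call it a \textbf{radius}.
\end{itemize}
A stratified map $f$ between scaling spaces is a \textbf{scaling map} if $f\pi_X=\pi_{X'}f$ and $df(E_X)=E_{X'}\circ f$ near every stratum $X$. It is a \textbf{scaling Thom map} if moreover each $X\to X'$ is a submersion and (T2) holds near each $X$.
\end{defin}

Scaling maps are closed under composition. They need not preserve radii.

\begin{eg}\label{examples}
A manifold is a scaling space with $\pi=\id$ and $E=0$, and the scaling maps into it are the controlled maps. Open subsets and locally closed unions of strata of a scaling space are scaling spaces, and so are products with manifolds.

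Let $g$ be controlled and a submersion on each stratum. Near each stratum $Y$, the map $\pi_Y$ preserves the fibres of $g$, the field $E_Y$ is tangent to them, and $\ker dg$ is the preimage of $\ker d(g|_Y)$ under $d\pi_Y$. So the fibres of $g$ are scaling spaces, and $g$ is a scaling Thom map.

Finally, if $Z$ is a compact scaling space, so is $C(Z)$, apart from compactness. It has the product structure on $(0,\infty)\times Z$, and the vertex has Euler field $s\partial_s$ and radius $s$. We call the spaces $\R^i\times C(Z)$ \textbf{models}.
\end{eg}

Let $x\in X$ and fix a compact neighbourhood $K_0\subset T_X$ of $x$. For a compact neighbourhood $B$ of $x$ in $X$ and $\eps>0$, put
\[
K(B,\eps)=\{m\in K_0:\ \pi_X(m)\in B,\ r_X(m)\le\eps\}.
\]
These compact neighbourhoods of $x$ have intersection $\{x\}$, so they form a neighbourhood basis. We call $K(B,\eps)$ a \textbf{box} if it and $B$ lie in the interior of $K_0$. A path starting in a box remains there as long as $\pi_X\in B$ and $r_X\le\eps$ along it. The same definition applies to any distance function in place of $r_X$.

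Products of bump functions of $\pi_X$ and of $r_X$ give controlled bump functions supported in boxes. Hence scaling spaces have controlled partitions of unity. If $g$ is a controlled function and $v$ is admissible, then $vg$ is controlled. Moreover $gv$ is admissible, because $E_Yg=0$ near $Y$.

The next lemma is a variant of \cite[Proposition 10.1]{Mat}. Estimates such as \eqref{estimate} are a standard substitute for Mather's condition $v\rho_Y=0$; see for example \cite{Gri}.

\begin{lem}\label{flows}
Let $v$ be an admissible vector field on a scaling space $U$.
\begin{itemize}
\item[(a)] A trajectory defined on a bounded interval $[0,b)$ and contained in a compact set extends beyond $b$.
\item[(b)] The maximal flows on the strata form a scaling map $\Phi^v:D\to U$, where $D$ is open in $\R\times U$.
\end{itemize}
\end{lem}

\begin{proof}
Fix radii. We first prove the lemma assuming that each point $y$ of each stratum $Y$ has a neighbourhood on which, for some constant $C$,
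\begin{equation}\label{estimate}
|vr_Y|\le Cr_Y.
\end{equation}
Choose a box $K$ at $y$ on which \eqref{estimate} and $d\pi_Y(v)=v\pi_Y$ hold. If $\gamma$ is a trajectory in $K$, then $\pi_Y\gamma$ is a trajectory in $Y$, and $r_Y\gamma$ changes by a factor of at most $e^{C|t|}$ in time $t$. So there are $t_0>0$ and an open neighbourhood $K_1$ of $y$ with the following property: a trajectory through $K_1$ stays in $K$ for time $t_0$ in both directions, as long as it is defined.

In (a), let $\gamma$ lie in the stratum $W$, and choose $t_n\to b$ with $\gamma(t_n)\to y\in Y$. If $Y\ne W$, then for a fixed $t$ close to $b$ we get $0<r_Y\gamma(t)\le e^{Ct_0}r_Y\gamma(t_n)\to0$, which is absurd. So $y\in W$, and $\gamma$ extends within the manifold $W$.

It follows that trajectories starting in $K_1$ exist for $|t|\le t_0$. The behaviour of $\pi_Y$ and $r_Y$ along them, together with the compactness of $K$, shows that $\Phi^v$ is continuous at $(t,y_1)$ for $|t|<t_0$ and $y_1\in Y\cap K_1$. Any compact piece of a trajectory in $Y$ is covered by finitely many sets $K_1$. The group law then shows that $D$ is open and $\Phi^v$ is continuous.

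If $(t,m)$ is close to a point of $D\cap(\R\times Y)$, the trajectory of $m$ up to time $t$ stays in the open set where the two admissibility identities for $Y$ hold. Hence $\Phi^v_t$ commutes with $\pi_Y$ and preserves $E_Y$ there. This proves (b).

We now prove \eqref{estimate} for all admissible fields, by induction on the depth at $y$. By induction, (a) applies to $E_Y$ on a neighbourhood of $y$ with $Y$ removed. Take a box $K(B,\eps)$ in this neighbourhood on which $[v,E_Y]=0$. Off $Y$, the function $c=(vr_Y)/r_Y$ is controlled, hence continuous. It satisfies $E_Yc=0$, since $E_Yvr_Y=vE_Yr_Y=vr_Y$. The flow of $E_Y$ preserves $\pi_Y$ and multiplies $r_Y$ by $e^t$. By (a), it carries every point of $K(B,\eps)\setminus Y$ to the compact set $K(B,\eps)\cap\{r_Y=\eps\}$. Therefore $c$ is bounded.
\end{proof}

\begin{construction}\label{cylinder}
For a box $K=K(B,\eps)$ at $x\in X$, put
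\[
Q=\{m\in K:\pi_X(m)\in B^\circ,\ r_X(m)<\eps\},\qquad
L=\{m\in K:\pi_X(m)\in B^\circ,\ r_X(m)=\eps\}.
\]
Then $Q$ is an open neighbourhood of $x$. The set $L$ is open in a fibre of $r_X$, so it is a scaling space. Let $\Phi$ be the flow of $E_X$. By Lemma \ref{flows}, the map
\[
(0,\eps)\times L\to Q\setminus X,\qquad(s,l)\mapsto\Phi_{\log(s/\eps)}(l)
\]
is an isomorphism of scaling spaces, with inverse $m\mapsto(r_X(m),\Phi_{\log(\eps/r_X(m))}(m))$. In these coordinates $r_X=s$, $E_X=s\partial_s$, and $\pi_X$ depends only on $l$.

The set $Z=L\cap\pi_X^{-1}(x)$ is a compact scaling space. Restricting the isomorphism identifies $Q\cap\pi_X^{-1}(x)$ with $\{|c|<\eps\}\subset C(Z)$ as a scaling space. Continuity at the vertex in both directions holds because boxes form a neighbourhood basis.
\end{construction}

\begin{lem}\label{lifting}
Let $f:M\to N$ be a scaling Thom map and $w$ an admissible vector field on $N$. Call a vector field $v$ a \emph{lift} if $df(v)=w\circ f$.
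\begin{itemize}
\item[(a)] Any smooth lift $v_X$, defined near $x$ in a stratum $X$, extends to an admissible lift near $x$ in $M$.
\item[(b)] Let $g:M\to P$ and $u:M\to TP$ be controlled maps with $u(m)\in T_{g(m)}P$. Suppose that, locally on each stratum, there are smooth lifts $v$ with $dg(v)=u$. Then there is an admissible lift $v$ on $M$ with $dg(v)=u$.
\end{itemize}
\end{lem}

\begin{proof}
If (a) holds at all points of $M$, then so does (b). Indeed, if $dg(v_X)=u$, an admissible extension $v$ satisfies $dg(v)=dg(v_X)\circ\pi_X=u\circ\pi_X=u$ near $x$. These local solutions can be glued by a controlled partition of unity.

We prove (a) by induction on the depth at $x$. Take $Q$ as in Construction \ref{cylinder}, so small that:
\begin{itemize}
\item $v_X$ is defined on $Q\cap X$, and the points of $Q\setminus X$ have smaller depth than $x$;
\item (T1), (T2) and $df(E_X)=E_{X'}f$ hold on $Q$;
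\item the admissibility identities of $w$ along $X'$ hold near $f(Q)$.
\end{itemize}
By induction, (b) is available on $Q\setminus X$. We apply it with $g=\pi_X$ and $u=v_X\pi_X$. To check its hypothesis, take a smooth lift $\tilde v$ on a stratum of $Q\setminus X$. Then
\[
df\big(v_X\pi_X-d\pi_X(\tilde v)\big)=wf\pi_X-d\pi_{X'}(wf)=0.
\]
By (T2), we can add a smooth section of $\V$ to $\tilde v$ so that $d\pi_X(\tilde v)=v_X\pi_X$. Thus (b) gives an admissible lift $v^1$ on $Q\setminus X$ with $d\pi_X(v^1)=v_X\pi_X$.

On $(0,\eps)\times L$ write $v^1=\alpha(s,l)\,s\partial_s+\beta(s,l)$, with $\beta$ tangent to $L$. Admissibility of $v^1$ implies that $\alpha(\eps/2,\cdot)$ is controlled and that $\beta(\eps/2,\cdot)$ is admissible on $L$. Define
\[
v=\alpha(\eps/2,l)\,s\partial_s+\beta(\eps/2,l)\ \text{ on }Q\setminus X,\qquad v=v_X\ \text{ on }Q\cap X.
\]
This field is admissible on $Q\setminus X$. It commutes with $E_X$ and satisfies $d\pi_X(v)=v_X\pi_X$, so it is admissible on all of $Q$.

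The identity $df(v)=wf$ holds at $s=\eps/2$. The flow of $E_X$ preserves $v$, and $f$ intertwines it with the flow of $E_{X'}$, which preserves $w$ along $f(Q)$. So the identity holds for all $s$.
\end{proof}

\subsection{Thom maps are conical}

\begin{thm}\label{existence}
Let $N$ be a scaling space, let $M$ satisfy the frontier condition, and let $f:M\to N$ have Thom data $(\pi_X,\rho_X)$ over the projections of $N$. Then there is a scaling structure $(\pi_X,E_X)$ on $M$ for which $f$ is a scaling Thom map. If $N$ is a point, it can be chosen so that each $\rho_X$ is a radius.
\end{thm}

\begin{proof}
Shrink each $T_X$ so that it meets only strata $\ge X$. Each $\pi_X$ is a submersion on the strata of $T_X$. Indeed, the image of $d\pi_X$ contains $\V$ by (T2), and it maps onto $TX'$ because $f\pi_X=\pi_{X'}f$ is a submersion on strata.

We construct $E_X$ by induction on the number of strata above $X$. Write $T=T_X$. By induction $T\setminus X$ is a scaling space, and $f:T\setminus X\to T_{X'}$ is a scaling Thom map. Choose a radius $r_{X'}$ and put
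\[
\sigma=r_{X'}\circ f,\qquad F=\sigma^{-1}(0)=T\cap f^{-1}(X').
\]
The function $\sigma$ is controlled on $T\setminus F$.

\medskip
\noindent\textbf{Step 1.} \emph{There is an open set $O$ with $F\setminus X\subset O\subset T\setminus X$ on which $\rho_X$ is controlled and}
\begin{equation}\label{onto}
d(\pi_X,\rho_X):\V_m\to\V_{\pi_X(m)}\oplus\R\quad\text{\emph{is onto}}.
\end{equation}
Let $Y>X$ with $Y'=X'$. On $Y\cap T$ we have $f=f\pi_X$. So for $y\in Y\cap T$, the space $\V_y$ is the full preimage of $\V_{\pi_X(y)}\oplus\R$ under $d(\pi_X,\rho_X)$. By (T3), this gives \eqref{onto} at $y$.

On an open neighbourhood $O_Y\subset T_Y\cap T$ of $Y\cap T$ we have $(\pi_X,\rho_X)=(\pi_X,\rho_X)\circ\pi_Y$. There $\rho_X$ is controlled because $\pi_Y$ is, and \eqref{onto} follows from (T2) for $Y$. Take $O=\bigcup_YO_Y$.

\medskip
\noindent\textbf{Step 2.} \emph{After shrinking $T$, there is a distance function $\tau$ that has the properties of Step 1 on $O$ and satisfies}
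\begin{equation}\label{inside}
\{\sigma\le2\tau\}\setminus X\subset O.
\end{equation}
Choose boxes $K_k$ for $\rho_X$ and a locally finite smooth partition of unity $(\chi_k)$ on $X$, with $\operatorname{supp}\chi_k$ in the interior of $K_k$. For $t>0$, the function $\sigma$ is positive on the compact set $\{m\in K_k\setminus O:\rho_X(m)\ge t\}$. So it is bounded below there by some $\mu_k(t)>0$, which we may take nondecreasing in $t$.

Choose a smooth function $\nu_k$ on $(0,\infty)$ with $0<\nu_k\le\mu_k$, and let $\delta_k(t)=\frac13\int_0^t\nu_k(t')e^{-t'}dt'$. Then $\delta_k'>0$ on $(0,\infty)$, and $\sigma>2\delta_k(\rho_X)$ on $K_k\setminus(O\cup X)$. Put
\[
\tau=\sum_k\chi_k(\pi_X)\,\delta_k(\rho_X).
\]
By local finiteness we may shrink $T$ so that $m\in K_k$ whenever $\chi_k(\pi_X(m))\ne0$. Then \eqref{inside} holds. Off $X$, the function $\tau$ is a smooth function of $(\pi_X,\rho_X)$ with positive derivative in the second variable, so it inherits the properties of Step 1.

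\medskip
\noindent\textbf{Step 3.} \emph{The radius.} Let $\theta:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $r_X=0$ on $X$, and
\[
r_X=\theta(\sigma/\tau)\,\sigma+\big(1-\theta(\sigma/\tau)\big)\,\tau\quad\text{on }T\setminus X.
\]
Since $\tau/2\le r_X\le\max(\sigma,\tau)$, this is a distance function. It is controlled on each of three open sets that cover $T\setminus X$:
\begin{itemize}
\item on $\{\sigma>\tau\}$, where $r_X=\sigma>0$;
\item on $\{\sigma<\tau/2\}\subset O$, where $r_X=\tau$;
\item on $\{0<\sigma<2\tau\}\subset O\setminus F$, where both $\sigma$ and $\tau$ are controlled.
\end{itemize}

\noindent\textbf{Step 4.} \emph{The Euler field.} We seek an admissible field $v$ on $T\setminus X$ with
\begin{equation}\label{euler}
df(v)=E_{X'}\circ f,\qquad d\pi_X(v)=0,\qquad vr_X=r_X.
\end{equation}
By Lemma \ref{lifting}(b), with $w=E_{X'}$ and $g=(\pi_X,r_X)$, it suffices to solve \eqref{euler} locally on each stratum.

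Every lift $\tilde v$ of $E_{X'}$ satisfies $\tilde v\sigma=\sigma$. It also satisfies $d\pi_X(\tilde v)\in\V$, since $df\,d\pi_X(\tilde v)=d\pi_{X'}(E_{X'}f)=0$. Where $\sigma>\tau$, use (T2) to correct $\tilde v$ by a section of $\V$ so that $d\pi_X(\tilde v)=0$. As $r_X=\sigma$ there, \eqref{euler} holds.

Where $\sigma<2\tau$, we are in $O$ by \eqref{inside}. So we can correct $\tilde v$ by a section of $\V$ to achieve both $d\pi_X(\tilde v)=0$ and $\tilde v\tau=\tau$. Then $\tilde v(\sigma/\tau)=0$, and hence $\tilde vr_X=r_X$.

Define $E_X=v$ on $T\setminus X$ and $E_X=0$ on $X$. Then (S1)--(S3) hold for $X$, and $f$ intertwines $E_X$ with $E_{X'}$. This completes the induction. If $N$ is a point, then $\sigma=0$ and $O=T\setminus X$, so we may take $r_X=\tau=\rho_X$.
\end{proof}

A \textbf{scaling chart} of a scaling space is an isomorphism from a model onto an open subset.

\begin{prop}\label{normal}
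Let $f:M\to N$ be a scaling Thom map and $x\in M$. There are scaling charts $\varphi:\R^k\times\R^j\times C(Z)\to M$ and $\varphi':\R^j\times C(Z')\to N$, centred at $x$ and $f(x)$, such that near $(0,0,*)$
\begin{equation}\label{nf}
f\varphi(a,b,c)=\varphi'(b,G(c)),
\end{equation}
where $G$ is continuous and $G(tc)=tG(c)$ for all $t>0$. In particular, every point of a scaling space is the centre of arbitrarily small scaling charts.
\end{prop}

\begin{proof}
Let $x\in X$. Construction \ref{cylinder} identifies the germs of $\pi_X^{-1}(x)$ and $\pi_{X'}^{-1}(f(x))$ with germs of cones $C(Z)$ and $C(Z')$. The map $f$ sends the first germ to the second and intertwines the Euler fields. Its restriction is therefore the germ of a map $G$ with $G(tc)=tG(c)$.

Choose coordinates $(a,b)$ on $X$ and $b$ on $X'$, centred at $x$ and $f(x)$, in which $f(a,b)=b$. We apply Lemma \ref{lifting}(a) three times. First, using $N\to\mathrm{pt}$, extend $\partial/\partial b_l$ to an admissible field $w_l$ near $f(x)$. Next, extend $\partial/\partial b_l$ to an admissible lift $v_l$ of $w_l$ near $x$. Finally, extend $\partial/\partial a_l$ to an admissible lift $u_l$ of $0$. Near the origins define
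\[
\varphi'(b,c)=\Phi^{w_1}_{b_1}\cdots\Phi^{w_j}_{b_j}(c),\qquad
\varphi(a,b,c)=\Phi^{v_1}_{b_1}\cdots\Phi^{v_j}_{b_j}\Phi^{u_1}_{a_1}\cdots\Phi^{u_k}_{a_k}(c).
\]
These are scaling maps by Lemma \ref{flows}, and they satisfy \eqref{nf}.

We have $\pi_X\varphi(a,b,c)=(a,b)$. So $\varphi$ is inverted by reading off $(a,b)=\pi_X(m)$ and running the flows backwards in the opposite order. This inverse is again a scaling map, and the same holds for $\varphi'$. To obtain charts defined on whole models, compress the variables $a$, $b$ and $s$ into small intervals, by embeddings equal to the identity near $0$.
\end{proof}

\subsection{Thom maps are conically smooth}

\begin{prop}\label{atlas}
The scaling charts of a scaling space form a conically smooth atlas. Scaling maps are conically smooth for these atlases.
\end{prop}

\begin{proof}
Consider a scaling map $H$ between models that sends cone locus into cone locus. Near the cone locus it commutes with the projections, so $H^\parallel(p,c)=H_0(p)$. It also intertwines the Euler fields, so $H^\perp(p,tc)=tH^\perp(p,c)$ for $0<t\le1$. Thus Lemma \ref{along}(a) applies, with $G(p,c)=t^{-1}H^\perp(p,tc)$ for small $t$, and $H$ is conically smooth along the cone locus. The second assertion will therefore follow from the first.

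We prove the first assertion for spaces of depth at most $d$, by induction on $d$. For $d=0$ the charts are ordinary smooth charts. Let $\R^i\times C(Z)$ be a model of depth at most $d$. Both $Z$ and $\R^i\times(0,\infty)\times Z$ have depth less than $d$, so the model is a basic. Products of Euclidean charts with scaling charts of $Z$ are scaling charts. Hence the product atlas on $\R^i\times(0,\infty)\times Z$ is equivalent to its atlas of scaling charts.

\medskip
\noindent\textbf{Claim.} \emph{If a scaling map $H$ between models of depth at most $d$ is an isomorphism onto an open subset, then it is a map of basics.}

\smallskip
\noindent\emph{Proof of Claim.} If $H$ misses the cone locus of the target, it is a scaling chart of the complement, and we are in case 1 of \S\ref{AFTsec}. Otherwise the preimage of the cone locus is a closed stratum, so it is the cone locus of the source. Then $H$ is conically smooth along it, by the first paragraph. Its derivative is injective, because $H_0$ is a smooth open embedding and $G(p,\cdot)$ is homogeneous and injective near the vertex. Off the cone loci, $H$ takes scaling charts to scaling charts, so it pulls back the maximal atlas to the maximal atlas. This is case 2, and the Claim is proved.

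\medskip
Now let $m$ lie in the images of two scaling charts $\varphi_1$ and $\varphi_2$. By Proposition \ref{normal}, there is a scaling chart $\varphi_3$ centred at $m$ whose image lies in both. By the Claim, $\varphi_1^{-1}\varphi_3$ and $\varphi_2^{-1}\varphi_3$ are maps of basics. This is the atlas condition. Every model has finite depth, so the same argument applies to spaces of unbounded depth.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
Let $M_n\to\dots\to M_0\to\mathrm{pt}$ be maps between stratified spaces satisfying the frontier condition. Suppose each map has Thom data over the projections chosen on its target. Then the $M_l$ carry scaling structures for which all the maps are scaling Thom maps. In the resulting conically smooth atlases, every map is conically smooth and has the form \eqref{nf} at every point.
\end{thm}

\begin{proof}
Apply Theorem \ref{existence} to $M_0,M_1,\dots,M_n$ in turn. It does not change the projections, so its hypothesis holds at each stage. Conclude by Propositions \ref{normal} and \ref{atlas}.
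\end{proof}

\begin{rem}\label{converse}
Thom data are necessary for this conclusion. Let $f$ be a map of scaling spaces that is a submersion from strata to strata and has the form \eqref{nf} at every point. Then (T1) holds in the charts, (T2) holds because the $a$-directions lie in $\V$, and (T3) holds for the radii. So $(\pi_X,r_X)$ are Thom data for $f$.

For a concrete failure, take $f(x,y)=(x,xy)$. A stratification of $f$ has a stratum of positive dimension that is sent to the origin and is adherent to points with $x\ne0$. There \eqref{nf} would force nearby fibres to have positive dimension, whereas $f$ is injective on $\{x\ne0\}$.
\end{rem}

Thom's two isotopy lemmas now hold with conically smooth trivializations.

\begin{cor}\label{isotopy}
Let $M_n\to\dots\to M_1\to P$ be proper scaling Thom maps, with $P$ a manifold. Every $p\in P$ has a neighbourhood $U$ over which the sequence is isomorphic to the product of $U$ with the sequence of fibres over $p$. The isomorphisms are isomorphisms of scaling spaces, hence conically smooth.
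\end{cor}

\begin{proof}
We may assume $P=\R^j$ and $p=0$. Lift the coordinate fields successively to $M_1,\dots,M_n$ by Lemma \ref{lifting}(b), with $g$ constant. The lifts are complete, by properness and Lemma \ref{flows}(a). Composing their flows as in Proposition \ref{normal} gives compatible trivializations.
\end{proof}

\begin{cor}\label{cbl}
A proper scaling Thom map $f:M\to N$ is a weakly constructible bundle. If no two distinct comparable strata of $M$ are sent into the same stratum, it is a constructible bundle.
\end{cor}

\begin{proof}
For the first assertion, apply Corollary \ref{isotopy} to $f^{-1}(X')\to X'$.

The second assertion is local on $N$, and we argue by induction on the depth of $N$. By hypothesis, $f^{-1}(X')$ is a topological disjoint union of strata $X$, and in \eqref{nf} we have $G^{-1}(*)=\{*\}$. So $G[s,z]=[\lambda(z)s,g(z)]$, with $\lambda>0$ controlled and $g:Z\to Z'$ a scaling map. Over a coordinate neighbourhood $U\subset X$, the map \eqref{linkmap} is $\id\times g:U\times Z\to U\times Z'$.

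After the automorphism $(s,z)\mapsto(\lambda(z)s,z)$, the map $f$ becomes $(a,b,s,z)\mapsto(b,s,g(z))$ off the cone locus, for small $a$, $b$ and $s$. Hence $\id\times g$ is a scaling Thom map satisfying the same hypothesis on strata. It is proper because $Z$ is compact, and its target has smaller depth than $N$. So it is constructible by induction.
\end{proof}

Theorem \ref{introA} follows from Proposition \ref{havedata}, Theorem \ref{main} and Corollary \ref{cbl}.

\subsection{Stratified maps are conically smooth}

Let $M$ be an abstract stratified set with control data $(\pi_X,\rho_X)$. Call a scaling structure on $M$ \textbf{adapted} if it has the given projections and $E_X\rho_X>0$ on $T_X\setminus X$, after shrinking $T_X$.

\begin{thm}\label{flat}
Let $f_k:M\to N_k$ be countably many stratified maps to conically smooth spaces. There is an adapted scaling structure on $M$ whose atlas makes every $f_k$ conically smooth.
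\end{thm}

\begin{proof}
Fix a stratum $X$. For each $k$ and each $x\in X$, choose a chart $\psi$ of $N_k$ centred at $f_k(x)$. Choose a box $K$ at $x$ so small that $f_k(K)$ lies in the image of $\psi$ and $f_k(K\cap X)$ lies in the image of the cone locus. Writing $\psi^{-1}f_k=(f^\parallel,f^\perp)$, define
\[
\eta(m)=|f^\parallel(m)-f^\parallel(\pi_Xm)|+|f^\perp(m)|,\qquad m\in K.
\]
This function is continuous and vanishes on $K\cap X$.

Keep countably many pairs $(K_n,\eta_n)$ such that, for each $k$, the interiors of the boxes belonging to $f_k$ cover $X$. By compactness,
\[
\omega_n(t)=\max\{\eta_n(m):m\in K_n,\ \rho_X(m)\le t\}
\]
tends to $0$ with $t$. Choose $t_1>t_2>\dots\to0$ with $\omega_n(t_l)\le4^{-l}$ for $n\le l$. Then choose a continuous function $\delta_X$ on $[0,\infty)$, smooth with positive derivative on $(0,\infty)$, with $\delta_X(0)=0$ and $\delta_X(t_{l+1})=2^{-l}$. For $t\in[t_{l+1},t_l]$ and $n\le l$ we have $\omega_n(t)\le2^{-l}\delta_X(t)$. Hence $\omega_n=o(\delta_X)$ for every $n$.

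The pairs $(\pi_X,\delta_X\circ\rho_X)$ are again control data. Theorem \ref{existence} gives a scaling structure with radii $r_X=\delta_X\circ\rho_X$. It is adapted, because $\delta_X'>0$. By construction $\eta_n=o(r_X)$ uniformly on $K_n$.

Let $\varphi$ be a scaling chart centred at a point of $X$, with image in $K_n$. Near the cone locus, $\pi_X\varphi(p,c)=\varphi(p,*)$ and $r_X\varphi(p,tc)=t\,r_X\varphi(p,c)$ for $0<t\le1$. So $r_X\varphi(p,c)=O(|c|)$, and therefore $\eta_n\varphi(p,c)=o(|c|)$, locally uniformly in $p$. Lemma \ref{along}(b) now applies to $\psi^{-1}f_k\varphi$.
\end{proof}

For a finite diagram without oriented cycles, apply Theorem \ref{flat} to one space at a time, treating each space after the targets of all its outgoing arrows. Smoothness on strata cannot be omitted from the theorem, since conically smooth maps have this property.

It remains to compare the atlases arising from different choices. They need not be equivalent.

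\begin{eg}
Stratify $\R^2=C(S^1)$ by the origin and its complement, and let $\rho=s$ in polar coordinates $(s,\vartheta)$. Both $s\partial_s$ and $s\partial_s+\partial_\vartheta$ define adapted scaling structures with radius $\rho$. Their charts differ by $[s,\vartheta]\mapsto[s,\vartheta+\log s]$, for which \eqref{quotient} has no limit. Both charts trivialize $\rho$. So the trivializations furnished by Thom's isotopy lemma, from which the charts of \cite{NV} are built, have to be chosen coherently, and the appropriate uniqueness statement is up to isotopy.
\end{eg}

\begin{prop}\label{canonical}
Let $E^0$ and $E^1$ be adapted scaling structures on $M$. There is an isotopy $(h_t)_{t\in[0,1]}$ of $M$, through homeomorphisms restricting to a diffeomorphism of each stratum, such that $h_0=\id$ and $h_1:(M,E^0)\to(M,E^1)$ is an isomorphism of scaling spaces. In particular, $h_1$ is an isomorphism of conically smooth spaces.
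\end{prop}

\begin{proof}
Choose radii $r^0_X$ and $r^1_X$. Let $\alpha_0,\alpha_1:\R\to[0,1]$ be smooth with disjoint supports, with $\alpha_0=1$ for $t\le\frac14$ and $\alpha_1=1$ for $t\ge\frac34$. On $\R\times M$ take the projections $\id\times\pi_X$ and the distance functions
\[
\hat\rho_X=\alpha_0(t)r^0_X+\alpha_1(t)r^1_X+(1-\alpha_0(t)-\alpha_1(t))\rho_X.
\]
These are control data. Indeed, $\hat\rho_X$ is controlled off $\R\times X$, and at each point there one of $E_X^0$, $E_X^1$ increases $\hat\rho_X$ while preserving $(t,\pi_X)$.

Run the induction of Theorem \ref{existence} with radii $\hat\rho_X$. We can arrange that the resulting field $\hat E_X$ equals $E^0_X$ for $t<a_X$ and $E^1_X$ for $t>1-a_X$, for some $a_X>0$. To see this, choose $0<a\le\frac14$ with $a\le a_Y$ for the finitely many $Y>X$. Then $E^0_X$ is an admissible solution of \eqref{euler} on $\{t<a\}$, and $E^1_X$ is one on $\{t>1-a\}$. Glue them to the solution from Step 4 by a partition of unity in $t$, and take $a_X=a/2$. We obtain a scaling structure on $\R\times M$ whose fibres over $0$ and $1$ are $(M,E^0)$ and $(M,E^1)$.

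A controlled partition of unity gives a proper controlled function $q:M\to[0,\infty)$. On each stratum, the field $\partial_t$ satisfies $\partial_tt=1$ and $\partial_tq=0$. Lemma \ref{lifting}(b), for the map to a point and $g=(t,q)$, therefore gives an admissible field $v$ with $vt=1$ and $vq=0$. It is complete by Lemma \ref{flows}(a). Define $h_t$ by $\Phi^v_t(0,m)=(t,h_t(m))$ and apply Lemma \ref{flows}(b).
\end{proof}

Theorem \ref{flat} and Proposition \ref{canonical} together prove Theorem \ref{introB}.

\end{document}
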